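# Markovic's criterion for Cannon's conjecture, without cube complexes or 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markovic proved that a hyperbolic group acting effectively on a 2-sphere boundary is Kleinian if quasiconvex surface subgroups separate the points of that boundary. We give a short proof by bounding the combinatorial modulus of the boundary directly. If the modulus were unbounded, the families of largest modulus would define a geodesic lamination on each surface. The endpoints of a lamination are too sparse to carry such families.

## 1. Introduction

A *surface group* is the fundamental group of a closed hyperbolic surface. We write $\Lambda H\subset\partial G$ for the limit set of a subgroup $H$ of a hyperbolic group $G$.

**Theorem** (Markovic [M, Theorem 1.1]). *Let $G$ be a hyperbolic group that acts effectively on its boundary, with $\partial G$ homeomorphic to $S^2$. Suppose that any two distinct points of $\partial G$ lie in different components of $\partial G\setminus\Lambda H$ for some quasiconvex surface subgroup $H$. Then $G$ is isomorphic to a cocompact Kleinian group.*

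The group $G$ may have torsion and may reverse orientation, so a Kleinian group here is a discrete subgroup of $\operatorname{Isom}(\mathbb H^3)$. If $G$ preserves the orientation of $\partial G$, the group we obtain lies in $\mathrm{PSL}_2(\mathbb C)$.

### Previous proofs

Markovic cubulates $G$ by the theorem of Bergeron and Wise [BW], and uses Agol's theorem [A] to make the surface subgroups malnormal in a subgroup of finite index. He extends the action of that subgroup over the 3-ball, and then applies Thurston's hyperbolization of Haken manifolds and the Sullivan–Tukia theorem.

Haïssinsky [H1, Theorem 1.10] (see also [H2]) gave a different construction of the Haken manifold, valid for all cubulated hyperbolic groups with planar boundary. His proof also rests on the theorems of Agol, Wise and Thurston.

A recent preprint of OpenAI [O] proves Cannon's conjecture in full, and hence the Theorem. It verifies the modulus criterion of Bonk–Kleiner and Bourdon–Kleiner, stated in §2. To do so it constructs a limit function and a measure controlling its oscillation, and then treats exponential and subexponential growth of the modulus separately. The first case uses repeated magnification. The second uses a probability flow on a tree of balls and a count of pairs.

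### What is new

The proof below uses no cube complexes, subgroup separability or 3-manifold topology. In particular, it needs neither Agol's theorem nor Thurston's. It starts from the same classical reduction as [O], but replaces the limit function and both growth cases by an elementary argument on surfaces. It does not reprove the full conjecture.

The argument runs as follows. If the modulus is unbounded, normalizing it gives a nonzero subadditive function $\mu$ on families of arcs. Of two families that cross, one is $\mu$-null (§3). We then show that $\mu$ vanishes, in three steps.

1. Arcs passing near a set that can be covered by $O(\log (1/r))$ balls of radius $r$ are negligible (§4).
2. In a disc bounded by $\Lambda H$, the chords that carry $\mu$ cannot cross, so they define a geodesic lamination. Their endpoints form a set as in step 1, so all chords are negligible (§5).
3. Every long arc contains such a chord or passes near a fixed finite set (§6).

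Several ingredients are borrowed. The crossing inequality belongs to the theory of discrete extremal length [CFP], and crossing arguments are used for Coxeter groups in [BK]. Record scales, annular estimates and the least-norm proof of the crossing inequality also appear in [O]. Exploiting the fact that very wide families cannot cross is familiar from Kahn's work on a priori bounds [K]. Lemma 2 is a discrete form of a classical test for zero logarithmic capacity. Lemma 3 is the well-known linear complexity of laminations (compare [BS]). All these ingredients are proved below in the form we need.

## 2. Background

Give $Z=\partial G$ a visual metric $d$ of diameter $1$. We use the following standard facts about hyperbolic groups; see [GH, Chapter 7], [BK, §3] and [Bow].

**(Z1)** The space $Z$ is doubling. Each element of $G$ is bi-Lipschitz on $Z$, and the action is uniformly quasi-Möbius.

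**(Z2)** The space $Z$ is *approximately self-similar*: there is $L\ge1$ such that, for each ball $B$ of radius $r\le1$, the space $(B,d/r)$ is $L$-bi-Lipschitz to an open subset of $Z$.

**(Z3)** The action on distinct triples is proper and cocompact. Every $x\in Z$ is conical: there are $g_n\in G$ and points $a\ne b$ such that $g_nx\to a$, while $g_n\to b$ uniformly on compact subsets of $Z\setminus\{x\}$.

**(Z4)** Let $H<G$ be a quasiconvex surface subgroup, acting on $\mathbb H^2$ by deck transformations. The quasi-isometric embedding $\mathbb H^2\to G$ induces an $H$-equivariant Hölder homeomorphism $S^1\to\Lambda H$.

For each integer $k\ge0$, let $\mathcal B_k$ be the cover of $Z$ by the open balls of radius $2^{-k}$ centred on a maximal $2^{-k}$-separated set. For a path $\alpha$, let $\chi_\alpha\in\mathbb R^{\mathcal B_k}$ be the indicator vector of the set of balls that meet $\alpha$. A vector $\rho\ge0$ is *admissible* for a family $\Gamma$ of paths if $\langle\rho,\chi_\alpha\rangle\ge1$ for all $\alpha\in\Gamma$. The *combinatorial modulus* of $\Gamma$ is
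$$\operatorname{mod}_k\Gamma=\min\{\|\rho\|^2:\rho\text{ is admissible for }\Gamma\},$$
where the norm is Euclidean.

We quote two general theorems of quasiconformal analysis.

**Uniformization criterion** ([BK, Corollary 3.5], derived from [BoK]). *Let $Z$ be an approximately self-similar metric space homeomorphic to $S^2$. Suppose that, for all sufficiently small $\delta>0$, the family of paths of diameter at least $\delta$ has $\operatorname{mod}_k$ bounded independently of $k$. Then $Z$ is quasi-Möbius homeomorphic to the round sphere.*

**Sullivan–Tukia theorem** ([S], [T]). *A countable uniformly quasi-Möbius group of homeomorphisms of the round 2-sphere is conjugate to a group of Möbius transformations, possibly orientation-reversing.*

An *arc* is a homeomorphic image of $[0,1]$. The image of a nonconstant path contains an arc of the same diameter, so it suffices to consider arcs. Fix $0<\delta\le 1/(8L)$, and put
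$$\mathcal F=\{\text{arcs in $Z$ of diameter at least }\delta\},\qquad M_k=\operatorname{mod}_k\mathcal F .$$

**Proposition.** *Under the hypotheses of the Theorem, the sequence $(M_k)$ is bounded.*

The Theorem follows. By the two quoted results and (Z1), the action of $G$ on $Z$ is conjugate to a Möbius action, which extends to an isometric action on $\mathbb H^3$. This action is faithful by hypothesis. It is proper and cocompact because the action on distinct triples is.

It remains to prove the Proposition. **Assume from now on that $(M_k)$ is unbounded.**

## 3. The limit modulus

Call $k$ a *record* if $M_k=\max_{j\le k}M_j$. There are infinitely many records, and $M_k\to\infty$ along them. Fix a nonprincipal ultrafilter $\omega$ on the set of records. For a family $\Gamma$ of arcs, define
$$\mu(\Gamma)=\lim_{k\to\omega}\frac{\operatorname{mod}_k\Gamma}{M_k}\in[0,\infty].$$
Then $\mu(\mathcal F)=1$. We will reach a contradiction by showing that $\mu(\mathcal F)=0$.

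**Lemma 1.** *The function $\mu$ has the following properties.*

**(a) Subadditivity.** *If every arc of $\Gamma$ contains an arc of $\Gamma_1\cup\dots\cup\Gamma_n$, then $\mu(\Gamma)\le\sum_i\mu(\Gamma_i)$.*

**(b) Series law.** *Let $\Gamma_1,\dots,\Gamma_n$ be families of arcs in pairwise disjoint compact sets $A_1,\dots,A_n$. Suppose that $\mu(\Gamma_i)\le c_i$, where $0<c_i<\infty$. If every arc of $\Gamma$ contains an arc of each $\Gamma_i$, then $\mu(\Gamma)\le(\sum_i 1/c_i)^{-1}$.*

**(c) Crossing.** *If every arc of $\Gamma$ meets every arc of $\Gamma'$, then $\mu(\Gamma)=0$ or $\mu(\Gamma')=0$.*

**(d) Invariance.** *If $\mu(\Gamma)>0$ and $g\in G$, then $\mu(g\Gamma)>0$.*

**(e) Uniform local bound.** *There is a constant $C_0$ such that, for every integer $m\ge0$ and every ball $B$ of radius $r=2^{-m}$, the family of arcs in $B$ of diameter at least $r/8$ has $\mu\le C_0$.*

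*Proof.* (a) The pointwise maximum of admissible vectors $\rho_i$ for the $\Gamma_i$ is admissible for $\Gamma$. Its squared norm is at most $\sum_i\|\rho_i\|^2$.

(b) An optimal vector $\rho_i$ for $\Gamma_i$ vanishes on the balls that miss $A_i$. So for large $k$ the $\rho_i$ are orthogonal. Choose $t_i$ proportional to $1/c_i$, with $\sum_i t_i=1$. Then $\sum_i t_i\rho_i$ is admissible for $\Gamma$, and hence
$$\mu(\Gamma)\le\sum_i t_i^2c_i=\Big(\sum_i1/c_i\Big)^{-1}.$$

(c) We may assume that $\Gamma$ is nonempty. Let $\eta\neq0$ be the vector of least norm in the convex hull of the finite set $\{\chi_\alpha:\alpha\in\Gamma\}$. By minimality, $\langle\eta,\chi_\alpha\rangle\ge\|\eta\|^2$ for all $\alpha\in\Gamma$, so $\eta/\|\eta\|^2$ is admissible for $\Gamma$. Each $\chi_\alpha$ is admissible for $\Gamma'$, and therefore so is $\eta$. Thus
$$\operatorname{mod}_k\Gamma\cdot\operatorname{mod}_k\Gamma'\le1 .$$
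One of the two families therefore has $\operatorname{mod}_k\le1$ for $\omega$-almost all $k$. Since $M_k\to\infty$ along the records, that family has $\mu=0$.

For (d) and (e), let $A\subset Z$ and $0\le m\le k$, and let $f:(A,2^md)\to (Z,d)$ be a $\lambda$-bi-Lipschitz embedding. Write $B\sim B'$ if $B\in\mathcal B_k$, $B'\in\mathcal B_{k-m}$ and $f(A\cap B)$ meets $B'$. By doubling, each ball of either cover is related to at most $N=N(\lambda)$ balls of the other.

Let $\Gamma$ be a family of arcs in $A$, and let $\rho'$ be admissible for $f\Gamma$. Then $\rho(B)=\sum_{B'\sim B}\rho'(B')$ is admissible for $\Gamma$, and $\|\rho\|^2\le N^2\|\rho'\|^2$. Hence
$$\operatorname{mod}_k\Gamma\le N^2\operatorname{mod}_{k-m}f\Gamma .$$

Taking $m=0$ and $f=g$ gives (d). For (e), take $f$ from (Z2). It maps the given family into $\mathcal F$, because $\delta\le1/(8L)$. At every record $k\ge m$, the modulus of that family is then at most $N^2M_{k-m}\le N^2M_k$. So $C_0=N(L)^2$ works. ∎

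## 4. Thin sets are negligible

Call a subset $E$ of a metric space *thin* if there is a constant $C$ such that, for every integer $m\ge1$, the set $E$ is covered by at most $Cm$ balls of radius $2^{-m}$. Finite sets are thin. So are subsets, finite unions and Hölder images of thin sets.

**Lemma 2.** *Let $E\subset Z$ be thin, and let $s,\varepsilon>0$. There is an open set $U\supset E$ such that the family of arcs of diameter at least $s$ that meet $U$ has $\mu<\varepsilon$.*

*Proof.* Assume $E\neq\emptyset$. For $m\ge2$, put
$$A_m=\{z:2^{-m-1}\le d(z,E)\le2^{-m}\},$$
and let $\Gamma_m$ be the family of arcs in $A_m$ of diameter exactly $2^{-m-1}$. Cover $E$ by at most $Cm$ balls of radius $2^{-m}$, and multiply their radii by $4$. Every arc of $\Gamma_m$ lies in one of the enlarged balls. By Lemma 1(a) and (e),
$$\mu(\Gamma_m)\le C_0Cm .$$

The enlarged balls also cover the closed $2^{-m}$-neighbourhood of $E$, so an arc in that neighbourhood has diameter at most $8Cm2^{-m}$. This tends to $0$. We can therefore fix $m_0\ge2$ such that every arc of diameter at least $s$ has a point at distance more than $2^{-m_0}$ from $E$.

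Let $n>m_0$ and $U=\{z:d(z,E)<2^{-n-1}\}$. An arc of diameter at least $s$ that meets $U$ crosses $A_m$, and so contains an arc of $\Gamma_m$, for every $m_0\le m\le n$. The compact sets $A_m$ with $m$ even are pairwise disjoint. By the series law, the family of such arcs has
$$\mu\le C_0C\Bigg(\sum_{\substack{m_0\le m\le n\\ m\text{ even}}}\frac1m\Bigg)^{-1}.$$
This is less than $\varepsilon$ when $n$ is large. ∎

## 5. Chords of surface discs are negligible

**Lemma 3.** *Let $\mathbb H^2/H$ be a closed orientable hyperbolic surface, and let $\mathcal L$ be a closed $H$-invariant set of pairwise disjoint geodesics in $\mathbb H^2$, called leaves. For every compact $K\subset\mathbb H^2$, the endpoints of the leaves that meet $K$ form a thin subset of $S^1$.*

*Proof.* The leaves project to a geodesic lamination, which is nowhere dense [CB, Chapter 3]. Take a geodesic triangulation of the surface, perturb its vertices off the lamination, and lift it to $\mathbb H^2$. An oriented leaf then runs through a bi-infinite sequence of distinct triangles, crossing two sides of each.

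Call $(T_0,\dots,T_n)$ an *$n$-corridor* if some oriented leaf runs through these triangles consecutively. The group $H$ acts freely on triangles. Let $p(n)$ be the number of $H$-orbits of $n$-corridors. We claim that
$$p(n+1)\le p(n)+p(1)\qquad(n\ge1).\tag{1}$$

Each $n$-corridor extends forwards to one or two $(n+1)$-corridors. Call it *forked* if there are two. To prove (1), it suffices to show that at most one forked $n$-corridor ends with a given pair $(T_{n-1},T_n)$.

Order the leaves that pass from $T_{n-1}$ into $T_n$ from left to right along the common side. If one of these leaves lies between two others, it separates them in $\mathbb H^2$, and so it crosses every edge that they both cross. Hence the $n$-corridors ending with $(T_{n-1},T_n)$ partition this ordered set into intervals. The leaves that exit $T_n$ on the left all precede those that exit on the right. So at most one interval contains leaves of both kinds, which proves (1).

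It follows that at most $p(n)\le np(1)$ corridors $(T_0,\dots,T_n)$ start at a given triangle $T_0$. A geodesic segment of length $1$ meets at most some fixed number $b$ of triangles, so $T_n$ is at distance at least $n/b-O(1)$ from $T_0$. The triangles have bounded diameter. Therefore the forward endpoints of the leaves that follow one such corridor form a set of diameter $O(e^{-n/b})$.

Thus, for every $n$, the endpoints of the leaves through $T_0$ are covered by $O(n)$ sets of diameter $O(e^{-n/b})$. They form a thin set. Finitely many triangles cover $K$, and the lemma follows. ∎

A *surface disc* is a component $D$ of $Z\setminus\Lambda H$, where $H$ is a quasiconvex surface subgroup. By (Z4) and the Schoenflies theorem, $\overline D$ is a closed disc with boundary $\partial D=\Lambda H$. For $I,J\subset\partial D$, let $\Gamma_D(I,J)$ be the family of arcs in $\overline D$ with one endpoint in $I$ and the other in $J$.

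**Lemma 4.** *If $D$ is a surface disc and $I,J\subset\partial D$ are disjoint compact sets, then $\mu(\Gamma_D(I,J))=0$.*

*Proof.* Assume that $I$ and $J$ are nonempty. Passing to a subgroup of finite index does not change $\Lambda H$. So we may assume that $H$ preserves $D$ and that its surface is orientable.

Call a pair $(x,y)$ of distinct points of $\partial D$ *heavy* if $\mu(\Gamma_D(V,W))>0$ for all neighbourhoods $V$ of $x$ and $W$ of $y$ in $\partial D$. The heavy pairs form a symmetric closed subset of the space of distinct pairs. This subset is $H$-invariant by Lemma 1(d).

No two heavy pairs are linked in the circle $\partial D$. Indeed, surround two linked pairs by four disjoint intervals $V,W$ and $V',W'$. Since $\overline D$ is a disc, every arc of $\Gamma_D(V,W)$ meets every arc of $\Gamma_D(V',W')$. By Lemma 1(c), one of the two pairs is not heavy.

Under the homeomorphism in (Z4), the heavy pairs are therefore the pairs of endpoints of a set $\mathcal L$ as in Lemma 3. Since $I$ and $J$ are disjoint and compact, all geodesics from $I$ to $J$ meet a fixed compact subset of $\mathbb H^2$. By Lemma 3 and the Hölder continuity in (Z4), the set
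$$E=\{x\in I:(x,y)\text{ is heavy for some }y\in J\}$$
is thin in $Z$.

Given $\varepsilon>0$, take $U\supset E$ from Lemma 2, with $s=d(I,J)$. Then $\mu(\Gamma_D(I\cap U,J))<\varepsilon$. The compact set $(I\setminus U)\times J$ contains no heavy pair, so it is covered by finitely many products $V\times W$ with $\mu(\Gamma_D(V,W))=0$. Subadditivity gives $\mu(\Gamma_D(I,J))<\varepsilon$, and $\varepsilon$ was arbitrary. ∎

## 6. From chords to all arcs

Identify $Z$ with the round sphere by an arbitrary homeomorphism. For disjoint closed round discs $P$ and $Q$, let $\Gamma(P,Q)$ be the family of arcs with one endpoint in each. The next lemma is the only place where the separation hypothesis is used.

**Lemma 5.** *Given $P$ and $Q$, there are surface discs $D_i$ and points $p_i\in\partial D_i\cap\partial D_{i+1}$, indexed by $i\in\mathbb Z/n$, with the following property. If $\alpha\in\Gamma(P,Q)$ misses all the $p_i$, then for some $i$ with $p_{i-1}\ne p_i$, a subarc of $\alpha$ in $\overline{D_i}$ joins the two components of $\partial D_i\setminus\{p_{i-1},p_i\}$.*

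*Proof.* Every point $x\in Z$ lies in arbitrarily small surface discs. To see this, take $g_n,a,b$ as in (Z3). By hypothesis there is a surface disc $D$ with $a\in D$ and $b\notin\overline D$. For large $n$, the surface disc $g_n^{-1}D$ contains $x$ and lies in any prescribed neighbourhood of $x$.

Let $c$ be a round circle separating $P$ from $Q$. Cover $c$ by finitely many small surface discs, none contained in another. Divide $c$ into consecutive arcs $c_i$, $i\in\mathbb Z/n$, such that each $c_i$ lies in a disc $D_i$ of the cover. Repetitions among the $D_i$ are allowed.

Two Jordan domains with disjoint boundaries are disjoint, are strictly nested, or cover the sphere. None of these holds for $D_i$ and $D_{i+1}$. So we can choose $p_i\in\partial D_i\cap\partial D_{i+1}$.

Consider any loop $\sigma_1\cdots\sigma_n$ in which $\sigma_i$ is a path in $\overline{D_i}$ from $p_{i-1}$ to $p_i$. Both $\sigma_i$ and $c_i$ lie in $\overline{D_i}$, so this loop is uniformly close to $c$. If the discs were chosen small enough, the loop is homotopic to $c$ in the annulus $Z\setminus(P\cup Q)$. It therefore meets every arc of $\Gamma(P,Q)$.

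Now let $\alpha\in\Gamma(P,Q)$ miss all the $p_i$. By the previous paragraph, there is an $i$ such that $K=\alpha\cap\overline{D_i}$ meets every path in $\overline{D_i}$ from $p_{i-1}$ to $p_i$. In particular, $p_{i-1}\ne p_i$.

Some component of $K$ meets both arcs of $\partial D_i$ between these two points. Otherwise $K$ would be a disjoint union of compact sets $K'$ and $K''$, with $K'$ missing one arc and $K''$ missing the other. The two points would then be joined in $\overline{D_i}\setminus K'$ and in $\overline{D_i}\setminus K''$. By Mayer–Vietoris and $H_1(\overline{D_i})=0$, they would be joined in $\overline{D_i}\setminus K$, a contradiction.

This component is a subarc of $\alpha$, and it contains the required arc. ∎

*Proof of the Proposition.* Fix $P$ and $Q$, and take $D_i$ and $p_i$ from Lemma 5. Let $\varepsilon>0$. Apply Lemma 2 to the finite set $\{p_1,\dots,p_n\}$, with $s=d(P,Q)$, to obtain an open set $U$.

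For each $i$ with $p_{i-1}\ne p_i$, remove $U$ from the two components of $\partial D_i\setminus\{p_{i-1},p_i\}$. This leaves disjoint compact sets $I_i$ and $J_i$. By Lemma 5, every arc of $\Gamma(P,Q)$ either meets $U$ or contains an arc of some $\Gamma_{D_i}(I_i,J_i)$. Subadditivity and Lemma 4 give
$$\mu(\Gamma(P,Q))\le\varepsilon+\sum_i\mu(\Gamma_{D_i}(I_i,J_i))=\varepsilon .$$
Hence $\mu(\Gamma(P,Q))=0$.

The compact set $\{(x,y):d(x,y)\ge\delta\}$ is covered by finitely many products $P\times Q$ of disjoint closed round discs. Every arc of $\mathcal F$ contains an arc of one of the corresponding families $\Gamma(P,Q)$. Therefore $\mu(\mathcal F)=0$, contradicting $\mu(\mathcal F)=1$.

So $(M_k)$ is bounded. This proves the Proposition, and with it the Theorem. ∎
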